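\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\operatorname{per}}
\renewcommand{\Re}{\operatorname{Re}}

\title[On the exceptional set of planar piecewise isometries]{On the exceptional set of planar piecewise isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every angle $\theta$ incommensurable with $\pi$ we construct an invertible piecewise isometry of the square, with finitely many convex polygonal atoms each rotated by $0$ or $\pm\theta$, whose periodic islands are round discs with dense union and whose exceptional set has positive area. On this set the map is ergodic, and so is its extension to unit tangent vectors. We also obtain maps with the same angles for which this extension is ergodic over the whole square. The method reverses the renormalization of translated cone exchange transformations: every self-similar piecewise isometry with countably many atoms and a suitable quadratic scaling ratio is a first return map of one with finitely many atoms.
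\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

A basic problem about piecewise isometries (PWIs) is to decide how much of the phase space is left when the periodic islands are removed. For irrational rotation angles, computer pictures show a packing by round discs which appears to be dense. The remainder, called the exceptional set, appears to have positive area and to carry irregular motion.

Ashwin \cite{As} gave numerical evidence of positive area for the sawtooth standard map, and related questions were raised by Goetz \cite[\S 6]{Go}; see \cite{AFu,AGPR} for further experiments. The rigorous results concern other situations. For certain rational angles, renormalization shows that almost every point is periodic \cite{AKT,LKV}. Hooper \cite{Ho} found rectangle exchanges with orbits of arbitrarily large period whose aperiodic points have nearly full measure. His maps have no rotation, so their islands are rectangles. For irrational angles, the estimates of \cite{LV,CGQ} bound the area of the islands from below. One obtains an exceptional set of positive area trivially by exchanging cones with a common vertex, but then the distance to the vertex is a first integral. To our knowledge no PWI has been shown to have a dense packing by round islands whose complement has positive area.

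In this paper we construct such maps. We first fix the terminology. A \emph{polygon} is a finite union of bounded open convex polygons, and sets or maps that agree almost everywhere are identified unless a statement concerns individual points. A \emph{PWI} $T$ of a polygon $X\subset\C$ is given by a partition of $X$ into finitely many open convex polygons, the \emph{atoms}, and by an isometry $z\mapsto e^{i\varphi}z+a$ on each atom, such that the images again partition $X$. The \emph{exceptional set} $\mathcal E(T)$ is the closure of the set of points whose forward orbit reaches the boundary of an atom. The components of its complement are the \emph{islands}. All points of an island have the same itinerary through the atoms. Writing $\T$ for the unit circle, the \emph{tangent extension} of $T$ is
$$\widetilde T:X\times\T\to X\times\T,\qquad \widetilde T(z,\zeta)=(T(z),T'(z)\zeta).$$
Ergodicity always refers to Lebesgue measure. Our main result is the following.

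\begin{mainthm}\label{fat}
Let $\theta/\pi$ be irrational and let $0<\epsilon<1$. There is a PWI $T$ of the unit square, rotating each atom by $0$, $\theta$ or $-\theta$, such that:

i) every island is a round disc, on which the first return map is an irrational rotation;

ii) the union of the islands is dense;

iii) the area of $\mathcal E(T)$ is greater than $1-\epsilon$;

iv) $T$ is ergodic on $\mathcal E(T)$, and $\widetilde T$ is ergodic on $\mathcal E(T)\times\T$.
\end{mainthm}

By iv), the exceptional set carries neither a non-constant measurable first integral nor a measurable invariant line field. Its area is therefore not explained by a family of invariant curves, or by a piecewise translation in disguise.

Irrational rotations tend to create islands, and islands prevent ergodicity. This is how Peres and Rodrigues \cite{PR} proved non-ergodicity for an open set of rotation parameters of translated cone exchange transformations (TCEs). Our second theorem shows that islands can be absent even though the rotations act as non-trivially as possible.

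\begin{mainthm}\label{ergodic}
Let $\theta/\pi$ be irrational. There is a PWI $T$ of the unit square, rotating each atom by $0$, $\theta$ or $-\theta$, such that $\widetilde T$ is ergodic. In particular $T$ has no islands.
\end{mainthm}

Our starting point is the renormalization theorem of \cite{PR}, which was extended in \cite{CAR}. For suitable parameters, the first return map of a TCE to its middle cone has countably many atoms and commutes near the origin with multiplication by $\Phi^2$, where $\Phi=(\sqrt5-1)/2$. Return maps with countably many atoms also appear in \cite{GP}. We prove a converse. Call a bijection $f$ of a polygon $X$ \emph{self-similar with ratio} $s$ if it is an orientation preserving isometry on each of countably many polygons, only finitely many of which meet the complement of any given neighbourhood of $0$, and if $f(sz)=sf(z)$ for $z\in X$ near $0$.

\begin{mainthm}\label{realization}
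Let $0<s<1$ be such that $s+1/s$ is an integer, for instance $s=\Phi^2$. Every self-similar map $f:X\to X$ with ratio $s$ is the first return map to $X$ of a PWI of a square containing $X$.
\end{mainthm}

Thus self-similarity of a return map, by itself, puts no further restriction on its dynamics. For Theorem \ref{ergodic} we realize a relative of Vershik's adic transformations \cite{Ve}, with rotations built in as in the pinwheel tiling \cite{Ra}. For Theorem \ref{fat} we modify this map at a sparse sequence of scales, chosen by successive approximation in the spirit of Anosov and Katok \cite{AK}. We borrow two devices from the theory of computation: undoing a computation after recording its result \cite{Be}, and expressing conjunctions by commutators \cite{Ba}.

Our maps are built for the purpose. They have many atoms, and their translation parts are specially chosen. We do not determine the area of the exceptional set for the sawtooth standard map or for a typical TCE.

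The paper has the following structure. Section \ref{Gates} explains how to compose first return maps. Section \ref{Baseline} studies the return map to a cone standing on a circle rotation, and Section \ref{Decidable} uses it to produce self-similar sets and isometries. Section \ref{Parent} turns non-invertible maps into invertible ones and establishes the ergodicity we need. Theorems \ref{ergodic} and \ref{realization} are proved in Section \ref{ProofBC}, and Theorem \ref{fat} in Section \ref{ProofA}.

\section{Gates and circuits}\label{Gates}

In this section we show that a composition of first return maps is again the first return map of a PWI, and we keep track of the discontinuities.

We work in $\Omega=\C\times\N$, where $\N=\{0,1,\dots\}$. The copies of $\C$ are called \emph{sheets}, $\C$ is identified with sheet $0$, and isometries may change the sheet.

A \emph{gate} $g$ consists of a polygon $V\subset\Omega$, a further polygon $W$ regarded as disjoint from $\Omega$, and a PWI $\hat g$ of $V\sqcup W$ almost all of whose orbits meet $V$. We require each atom, and the image of each atom, to lie in $V$ or in $W$. We call $W$ the \emph{workspace}. The letter $g$ also denotes the map of $\Omega$ which is the first return map of $\hat g$ on $V$ and the identity elsewhere. A gate with empty workspace is \emph{finite}. The inverse of a gate is a gate, and so is a copy of a gate on other sheets.

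A point of $\Omega$ is \emph{regular} for $g$ if it lies on no line containing a side of $V$ and, in case it belongs to $V$, its $\hat g$-orbit returns to $V$ without meeting the boundary of an atom. The regular points form an open set of full measure, and $g$ is an isometry on each of its components.

A \emph{circuit} is a composition $S=g_m\circ\dots\circ g_1$ of gates. A point $y$ is regular for $S$ if $g_{j-1}\circ\dots\circ g_1(y)$ is regular for $g_j$ for every $j$. A \emph{stack} is a union of open squares, one in each of finitely many sheets, and $S$ \emph{lives on} a stack $Y$ if $Y$ contains the polygons $V_j$ of all its gates.

\begin{lemma}\label{assembly}
Let $S=g_m\circ\dots\circ g_1$ live on $Y$ and let $Z\subset\Omega$ be countable. There are a PWI $T$ of a square containing a copy of $Y$, and a finite union of lines $L\subset\Omega\setminus Z$, such that:

i) almost every orbit of $T$ meets $Y$, and the first return map to $Y$ is $S$;

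ii) every non-zero rotation angle of $T$ is a rotation angle of some $\hat g_j$;

iii) every point of $Y\setminus L$ which is regular for $S$ returns to $Y$ without meeting the boundary of an atom of $T$. Its return time is at most a constant plus the sum of its return times in the successive gates.

The square, the set $L$ and the constant depend only on $Y$, $Z$ and the list of workspaces.
\end{lemma}

\begin{proof}
Translate copies $Y_0,\dots,Y_m$ of $Y$ and the workspaces $W_1,\dots,W_m$, sheet by sheet, to disjoint positions in a large square. Let $W_0$ be the rest of the square. Cut $W_0$ into convex polygons $\Delta_l$ so small that they have translates $\Delta_l+t_l\subset Y$. Choose the $t_l$ so that the union $L$ of the lines containing the sides of these translates misses $Z$.

Let $\hat g_0$ be the PWI of $Y\sqcup W_0$ that takes $y\in Y$ successively through those points $y-t_l$ which lie in $\Delta_l$, and then back to $y$. Its atoms are the components of $Y\setminus L$ and their translates. For $j\geq1$ extend $\hat g_j$ by the identity on $Y\setminus V_j$, cut into atoms by the lines containing the sides of $V_j$. Let $T$ act on $Y_j\cup W_j$ as $\hat g_j$, with values in $Y$ placed in $Y_{j+1}$, indices being taken modulo $m+1$. With $Y$ identified with $Y_0$, all the assertions follow.
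\end{proof}

\section{Baseline gates}\label{Baseline}

In this section we introduce the gates that supply infinitely many atoms. As in \cite{PR}, they come from the first return to a cone whose vertex lies on an invariant line carrying a circle rotation.

Call a sequence $\delta=(\delta_k)_{k\geq0}$ \emph{admissible} if $1\leq\delta_0<2$, $0<\delta_{k+1}\leq\delta_k/2$, and there are even integers $b_k$ with
\begin{equation}\label{recursion}
\delta_{k-1}=b_k\delta_k-\delta_{k+1},\qquad k\geq1.
\end{equation}
Then $b_k\geq4$. Also $\delta_1/\delta_0$ is irrational, because the $\delta_k$ are non-zero elements of $\Z\delta_0+\Z\delta_1$ tending to $0$. Put $m_0=0$, $m_1=1$ and $m_{k+1}=b_km_k-m_{k-1}$. This sequence is increasing and $m_k\equiv k \pmod 2$.

Let $(\xi,\eta)$ be real linear coordinates on $\C$, and let $w$ be the vector with $\xi(w)=-1$ and $\eta(w)=1$. Set
$$\hat V=\{0<\eta<2,\ 0<\xi+\eta<1\},\qquad V=\{\xi>0,\ \eta>0,\ \xi+\eta<1\}.$$
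On $\hat V\cap\{\eta<\delta_0\}$ let $R$ be the piecewise translation that preserves $\xi+\eta$ and replaces $\eta$ by $\eta+\delta_1 \bmod\delta_0$. The \emph{baseline gate} $G$ is the first return map of $R$ to the triangle $V$.

We make its workspace $\hat V\setminus V$ independent of $\delta$ as follows. We let $\hat G(z)=R(z)$ unless $\eta(R(z))<2-\delta_0$, in which case $\hat G$ takes $z$ first to $R(z)+\delta_0w$ and then to $R(z)$. The atoms of $\hat G$ are cut out by the lines $\eta=\mathrm{const}$ where its formula changes, by the line $\xi=0$, and by the preimage of that line.

Let $O\subset V$ be the set of points whose return time under $R$ is odd. The \emph{test gate} $H$ exchanges $(z,0)$ and $(z,1)$ for $z\in O$ and fixes all other points. To define $\hat H$, take two copies of $\hat V\times\{0,1\}$. In the first, run $\hat G$, changing sheet at each step that starts in $\{\eta<\delta_0\}$. In the second, run $\hat G^{-1}$ without changing sheet. Pass from one copy to the other at each arrival in $V$. The second run retraces the first, so $(z,0)$ and $(z,1)$ are regular for $H$ when $z$ is regular for $G$.

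The next lemma is a form of the three gap theorem \cite{Sl}.

\begin{lemma}\label{returns}
Let $k\geq1$ and let $z\in V$ satisfy $\xi(z)>\delta_k$.

i) The return time of $z$ under $R$ is at most $m_k$. If also $\xi(z)<\delta_{k-1}$ and $\eta(z)<\xi(z)/2$, then it equals $m_k$ and $G(z)=z+\delta_kw$.

ii) The point $z$ is regular for $G$, unless $\xi(z)\in\{\delta_1,\dots,\delta_{k-1}\}$ or $\eta(z)+m\delta_1\in\{0,2\}+\delta_0\Z$ for some $0\leq m\leq m_k$.
\end{lemma}

\begin{proof}
The vectors $v_k=(m_k,\delta_k)$ satisfy $v_{k+1}=b_kv_k-v_{k-1}$. Hence $v_{k-1},v_k$ is a basis of the lattice of pairs $(m,t)\in\Z\times\R$ with $t\equiv m\delta_1 \bmod\delta_0$. We claim that for such a pair
\begin{equation}\label{gap}
0<m<m_k\quad\Longrightarrow\quad t\notin(\delta_k-\delta_{k-1},\delta_{k-1}).
\end{equation}
Write $(m,t)=av_{k-1}+bv_k$. If $b\leq0$, then $m>0$ forces $a>|b|$, so $t\geq\delta_{k-1}$. If $b\geq1$, then $m<m_k$ forces $a\leq-b$, so $t\leq\delta_k-\delta_{k-1}$. This proves \eqref{gap}.

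We have $R^m(z)\in V$ exactly when $m\delta_1$ is congruent to a number in $(-\eta(z),\xi(z))$. This interval contains $\delta_k$. Under the additional hypotheses of i) it is contained in the interval in \eqref{gap}, which proves i).

The exceptions involving $\eta$ in ii) account for the boundaries $\eta=\mathrm{const}$. Suppose that the orbit meets $\xi=0$ at a time $m$ before it returns, so that $\xi(z)\equiv m\delta_1$. Take $1\leq j\leq k$ with $\delta_j<\xi(z)\leq\delta_{j-1}$. Then $0<m<m_j$ by i), and \eqref{gap} gives $\xi(z)=\delta_{j-1}$. Here $j>1$, since $\xi(z)<1$.
\end{proof}

\section{Decidable sets}\label{Decidable}

In this section we show that a circuit can apply a prescribed isometry to a prescribed polygon at all scales at once.

A circuit is \emph{planar} if all its gates act on sheet $0$. On any square $B\subset\C$ an isometry $g$ agrees with a planar circuit: exchange $B$ with a distant translate $B'$, and then exchange $B'$ with $g(B)$. By repeating this, a rotation by a multiple of $\theta$ is obtained on any bounded set from finite gates with angles $0,\pm\theta$. These are the only gates with non-zero angles that we use.

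For a bounded measurable set $E\subset\C$ and a finitely supported permutation $\pi$ of $\N$, let $\pi_E$ send $(z,j)$ to $(z,\pi(j))$ when $z\in E$, and fix all other points. We call $E$ \emph{decidable} if $\pi_E$ is a circuit for every even $\pi$. Polygons are decidable, and so is the set $O$ of a test gate.

\begin{lemma}\label{boolean}
Let $E,E'$ be decidable and let $g$ be a planar circuit.

i) The sets $E\cap E'$, $E\setminus E'$, $E\cup E'$ and $g(E)$ are decidable.

ii) The map that performs the cycles $(z,0)\to(g(z),1)\to(z,2)\to(z,0)$ for $z\in E$, and fixes all other points, is a circuit.

iii) If $g(E)\cap E=\emptyset$, the same holds for the cycles $(z,0)\to(g(z),0)\to(z,1)\to(z,0)$.
\end{lemma}

\begin{proof}
We have $[\pi_E,\pi'_{E'}]=[\pi,\pi']_{E\cap E'}$, and every even permutation of $\N$ is a product of commutators of even permutations. This gives intersections. Differences follow from $\pi_{E\setminus E'}=\pi_E\circ\pi_{E\cap E'}^{-1}$, and disjoint unions are obtained by composition. Let $g^{(j)}$ be the copy of $g$ on sheet $j$. Conjugating $\pi_E$ by the product of the $g^{(j)}$ over the support of $\pi$ gives $\pi_{g(E)}$.

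For ii), conjugate $(0\,1\,2)_E$ by $g^{(1)}$. For iii), conjugate $(0\,2\,1)_E$ first by $g^{(2)}$ and then by $(2\,0\,3)_{g(E)}$.
\end{proof}

\begin{lemma}\label{selfsimilar}
Let $0<s<1$ be such that $s+1/s$ is an even integer. Let $P\subset\C$ be a polygon for which the sets $s^nP$ are pairwise disjoint, and write $P^*=\bigcup_{n\geq0}s^nP$.

i) The set $P^*$ is decidable.

ii) Let $g$ be an isometry with $0\notin\overline P\cup g(\overline P)$. Then $P$ can be cut into finitely many polygons $P_j$, for each of which there is a planar circuit that agrees with $z\mapsto s^ng(s^{-n}z)$ on $s^nP_j$ for all $n\geq0$.
\end{lemma}

\begin{proof}
We use the admissible sequence $\delta_k=s^k$.

For any polygon $\Delta$ let $\Delta^\oplus$ be the set of points lying in $s^n\Delta$ for an odd number of $n\geq0$. This operation commutes with symmetric differences, and $P^\oplus=P^*$. Every polygon is a symmetric difference of finitely many triangles with a vertex at $0$, so for i) it suffices to treat such a triangle $\Delta$. Choose $\xi$ so that the side opposite to $0$ lies on $\xi=1$, and choose $\eta$, independent of $\xi$, with $0<\eta<\xi/2$ on $\Delta$. Then $s\Delta\subset V$. A point of $s\Delta$ with $s^k<\xi<s^{k-1}$ lies in exactly $k$ of the sets $s^n\Delta$, and by Lemma \ref{returns} it lies in $O$ exactly when $k$ is odd. Hence $\Delta^\oplus=(\Delta\setminus s\Delta)\cup(s\Delta\cap O)$ is decidable.

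For ii), let first $z_0$ and $v$ be linearly independent over $\R$, and set
\begin{equation}\label{setA}
A=\{(x,y)\in\R^2: s<x<1,\ 0<y<x/2,\ x+y<1\}.
\end{equation}
Choose the coordinates so that $v=sw$ and $(\xi(z_0),\eta(z_0))$ is any given point of $A$. By Lemma \ref{returns} there is a neighbourhood $U$ of $z_0$ such that $G$ translates $s^nU$ by $s^{n+1}w=s^nv$ for all $n\geq0$.

Now let $z_0\in\overline P$ and $g(z)=e^{i\varphi}z+a$. Take a point $z_1$ which is a real multiple of neither $e^{i\varphi}z_0$ nor $g(z_0)$. Compose the rotation about $0$ by $\varphi$ with the baseline gates just described for the translations from $e^{i\varphi}z_0$ to $z_1$ and from $z_1$ to $g(z_0)$. This gives the required circuit on a neighbourhood of $z_0$, and ii) follows from the compactness of $\overline P$.
\end{proof}

\section{Parent maps}\label{Parent}

In this section we associate a circuit to a non-invertible map, in such a way that the circuit walks around the trees formed by the orbits of the map. We then study one particular map.

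Let $X\subset\C$ be a polygon. We call $q:X\to X$ a \emph{parent map} if $X$ has a finite partition into decidable sets $X_j$ such that $q$ agrees on $X_j$ with a planar circuit and $q(X_j)\cap X_j=\emptyset$. Let $\sigma_j$ be the circuit that Lemma \ref{boolean} iii) provides for $q$ on $X_j$, and let $Y\supset X\times\{0,1\}$ be a stack on which all these circuits live.

Extend $q$ to $Y$ as follows. Put $q(z,1)=(z,0)$ for $z\in X$. Cut $Y\setminus(X\times\{0,1\})$ into finitely many small polygons and let $q$ translate each of them into $X$. For each of these polygons, append to the list of the $\sigma_j$ the finite gate that exchanges it with its image. The \emph{circuit of} $q$ is the product
$$S=\sigma_N\circ\dots\circ\sigma_1 .$$

Consider the graph on $Y$ with edges $\{y,q(y)\}$. Its components are the orbits of the group generated by the $\sigma_j$. The cycle in Lemma \ref{boolean} iii) is the transposition of $(z,0)$ and $(q(z),0)$ followed by that of $(z,0)$ and $(z,1)$. So $S$ is a product of finitely many involutions, each of which transposes the ends of a family of disjoint edges, and every edge is used exactly once. We call $y$ a \emph{descendant} of $z$ if $q^n(y)=z$ for some $n\geq0$.

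\begin{lemma}\label{tree}
Assume that the periodic points of $q$ form a null set.

i) The periodic points of $S$ in $Y$ form a null set.

ii) For almost every $y$ such that $q(y)$ has finitely many descendants, there is $n\in\Z$ with $S^n(y)=q(y)$ and $(S^n)'(y)=q'(y)$.
\end{lemma}

\begin{proof}
Images and preimages of null sets under $q$ are null. After discarding a null set we may therefore assume that all components of the graph are infinite, locally finite trees. For a finite subtree $\mathcal K$ let $S_{\mathcal K}$ be the product of the transpositions of its edges, in the order in which they occur in $S$. Each factor joins two different cycles of the product of the preceding ones. Hence $S_{\mathcal K}$ permutes the vertices of $\mathcal K$ cyclically, as observed by D\'enes \cite{De}.

If $S$ had a finite orbit, it would also be an orbit of $S_{\mathcal K}$ for every sufficiently large $\mathcal K$ containing it. This is impossible, which proves i).

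For ii), let $\mathcal K$ consist of the descendants of $q(y)$. A single edge joins $\mathcal K$ to the rest of the graph, so $S$ agrees with $S_{\mathcal K}$ at all vertices of $\mathcal K$ but one. Hence $\mathcal K$ lies in one orbit of $S$. Crossing an edge multiplies the derivative by the corresponding value of $q'$ or by its inverse, according to the direction. In a tree, the product of these factors along a walk depends only on its endpoints.
\end{proof}

Fix $\theta$ with $\theta/\pi$ irrational. Except in the proof of Theorem \ref{realization}, from now on
$$s=\Phi^{18},\qquad X=(0,2)^2,\qquad Q=(1,2)^2,$$
where $\C$ is identified with $\R^2$. Note that $s+1/s=5778$. The set $s^nX\setminus s^{n+1}X$ is called \emph{level} $n$. Let $\chi(z)=1$ if $\Re z>3/2$ and $\chi(z)=0$ otherwise. Define $F:X\setminus sX\to Q$ and $p:X\to X$ by
\begin{equation}\label{defp}
F(z)\equiv s^{-1}e^{i\theta\chi(z)}z \bmod\Z[i],\qquad p(z)=s^{n+1}F(s^{-n}z)\ \text{ on level } n.
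\end{equation}
Each level is cut into finitely many polygons on which $p$ is an isometry; we call these restrictions the \emph{branches} of $p$. The map $p$ sends level $n$ into level $n+1$.

It is a parent map. Indeed, Lemma \ref{selfsimilar} partitions $X$ into finitely many decidable sets on which $p$ agrees with planar circuits. The union of the even levels is decidable by the same lemma applied to $s^2$, so we can split each set according to the parity of the level.

\begin{lemma}\label{exact}
i) For every $t>0$ there is $j(t)$ such that, for all $j\geq j(t)$, every disc of radius $t$ in $Q$ contains a square that $F^j$ maps onto $Q$ by a similarity.

ii) Every bounded measurable function $\phi$ on $X\times\T$ with $\phi(p(z),p'(z)\zeta)=\phi(z,\zeta)$ almost everywhere is almost everywhere constant.
\end{lemma}

\begin{proof}
The discontinuities of $F$ in $Q$ lie on the line $\Re z=3/2$ and on four families of parallel lines with spacing $s$. A disc of radius $t\leq s/2$ meets at most five of these lines. So it contains a disc of radius $t/32$ that meets none, and the image of the latter has radius $t/(32s)\geq2t$. After a number of steps bounded in terms of $t$ we obtain a disc of radius $s/2$, and after one more a disc of radius $1/64$. Such a disc contains a square of side $s$ that $F$ maps onto $Q$. So does $Q$ itself, and i) follows.

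For ii) we use a growth estimate of the kind familiar from hyperbolic systems with singularities \cite{Ch}. The pieces $C$ into which $Q$ is cut by $n$ iterations of $F$ are convex polygons. Put $\ell_n=s^n\sum_C\per(C)$. A family of parallel lines with spacing $s$ meets a convex set $P$ of area $|P|$ in total length at most $|P|/s+\per(P)/2$. Hence the perimeters of the pieces into which $F$ cuts $P$ add up to at most $6\per(P)+8|P|/s$. Taking $P=F^n(C)$ and summing gives $\ell_{n+1}\leq6s\ell_n+8$. As $\ell_0=4$, we get $\ell_n\leq9$ for all $n$.

Call $z$ \emph{$(n,t)$-good} if the disc $B(z,ts^n)$ lies in one of the pieces $C$. The other points of $Q$ have area at most $t\ell_n\leq9t$. By Fatou's lemma, for almost every pair $z,z'\in Q$ there is $t>0$ such that both points are $(n,t)$-good for infinitely many common values of $n$.

Fix $l\in\Z$ and let $f_n(z)$, for $z\in Q$, be the $l$-th Fourier coefficient of $\phi(s^nz,\cdot)$. Then
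\begin{equation}\label{cocycle}
f_n(z)=e^{il\theta\chi(z)}f_{n+1}(F(z)).
\end{equation}
Let $z,z'$ and $t$ be as above, with $z$ and $z'$ Lebesgue points of $f_0$, and let $j=j(t)$. For a good value of $n$, part i) gives a square of side $s^{n+j}$ in $B(z,ts^n)$ that $F^{n+j}$ maps onto $Q$ by a similarity. Therefore, along the good values of $n$,
\begin{equation}\label{nearconstant}
\|f_{n+j}-\lambda_nf_0(z)\|_{L^1(Q)}\to0,
\end{equation}
where $|\lambda_n|=1$, and $\lambda_n=1$ if $l=0$. The same holds for $z'$.

If $l=0$ we obtain $f_0(z)=f_0(z')$, so $f_0$ is constant. If $l\neq0$, apply \eqref{cocycle} on two squares mapped onto $Q$ by $F$, one with $\chi=0$ and one with $\chi=1$. By \eqref{nearconstant}, the distances in $L^1(Q)$ from $f_{n+j+1}$ to both $\lambda_nf_0(z)$ and $e^{-il\theta}\lambda_nf_0(z)$ tend to $0$. Hence $f_0(z)=0$. In either case \eqref{cocycle} shows that all the $f_n$ equal the constant $f_0$. Thus $\phi$ is constant on $Q^*\times\T$, and ii) follows because $p(X)\subset Q^*$.
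\end{proof}

\section{Proof of Theorems \ref{ergodic} and \ref{realization}}\label{ProofBC}

Both theorems now follow quickly.

\subsection{Proof of Theorem \ref{ergodic}}
Let $S$ be the circuit of $p$, and let $T$ be given by Lemma \ref{assembly}, rescaled to the unit square. Its angles are $0,\pm\theta$. The map $p$ has no periodic points, and every point has finitely many descendants. By Lemma \ref{tree} ii), a bounded $\widetilde T$-invariant function restricts on $Y\times\T$ to a function invariant under the tangent extension of $p$. By Lemma \ref{exact} it is constant there. Almost every orbit meets $Y$, so $\widetilde T$ is ergodic, and hence so is $T$.

Suppose that $T$ has an island. The points with its itinerary form a convex set of positive area. By recurrence some iterate of $T$ maps this set isometrically into itself, and so fixes its centroid. The orbits of small discs about the centroid are invariant sets of arbitrarily small positive area, which contradicts ergodicity. \qed

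\subsection{Proof of Theorem \ref{realization}}
If $s+1/s=b$, then $s^3+s^{-3}=b^3-3b$ is even. Replacing $s$ by $s^3$, we may apply Lemma \ref{selfsimilar}.

Let $B$ be a small square centred at $0$. Then $X\setminus B$ is a finite union of polygons on which $f$ is an isometry. Also $X\cap B$ is a finite union of sets $P^*$, where $P\subset B\setminus sB$ is a polygon on which $f$ is an isometry $g$. We have $0\notin g(\overline P)$, since otherwise $g(P)$ would contain a small sector with vertex $0$ and would overlap $sg(P)=f(sP)$. So $X$ has a finite partition into decidable sets on each of which $f$ agrees with a planar circuit.

The corresponding circuits of Lemma \ref{boolean} ii) have disjoint supports, because $f$ is injective. Their product sends $(z,0)$ to $(f(z),1)$ for all $z\in X$. Following it by the finite gate $(0\,1)_X$, we obtain a circuit that preserves $X$ and equals $f$ on it. Lemma \ref{assembly} completes the proof. \qed

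\section{Proof of Theorem \ref{fat}}\label{ProofA}

In this section we alter $p$ on a sequence of small polygons, each circumscribed about a disc. A point of such a polygon is rotated about the centre of the disc until it leaves the polygon, and then it continues under $p$. The discs are trapped, and their descendants become the islands. The main difficulty is to ensure that no gate ever cuts one of these discs.

\subsection{A family of circuits}
Let $\Lambda=\Z[s,e^{i\theta},e^{-i\theta}]$, a ring in which $s$ and $e^{i\theta}$ are units, and let $\mathfrak m$ be a maximal ideal of $\Lambda$. The field $\Lambda/\mathfrak m$ is finitely generated as a ring, hence finite. So there is a positive power $\omega$ of $e^{i\theta}$ with
$$\omega-1\in\mathfrak m,\qquad 0<|\omega-1|<1/10.$$
As $\omega$ is not a root of unity, there are $l_0$ and $K>1$ such that
$$\Pi=\{z:\Re(\omega^lz)<1 \text{ for } 0\leq l\leq l_0\}\subset B(0,K).$$

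Let $G_1$ be the baseline gate from the proof of Lemma \ref{selfsimilar} ii) with $z_0=\omega$ and $v=1-\omega$. It translates $s^nU_1$ by $s^n(1-\omega)$, for some neighbourhood $U_1$ of $\omega$. We choose its coordinates $(\xi_1,\eta_1)$ so that
\begin{equation}\label{G1regular}
\text{every point of $\Lambda\setminus\{0\}$ is regular for $G_1$ and for $G_1^{-1}$.}
\end{equation}
To see that this is possible, note that at a non-regular point one of $\xi_1$, $\eta_1$, $\xi_1+\eta_1$ belongs to $\Z[s]$. At a point which is not a real multiple of $v$, these three numbers are non-constant affine functions of the free parameter $(\xi_1(\omega),\eta_1(\omega))$ in the set \eqref{setA}, so almost every parameter avoids $\Z[s]$. A non-zero real multiple of $v$ lies outside the triangle of $G_1$ and off the lines containing its sides, so it is always regular. For $c\neq0$ put $G_c(z)=cG_1(z/c)$.

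Choose $\beta$ outside the field of fractions of $\Lambda$ and so close to $-i/8$ that $\eta(z)=\Re(\beta z)$ is independent of $\Re z$ and satisfies $0<\eta(z)<\Re(z)/2$ on $Q$. For an admissible sequence $\delta$ let $H_\delta$ be the test gate with coordinates $(\Re,\eta)$, let $V$ be its triangle, and let $O_\delta\subset V$ be its set of odd return times. By Lemma \ref{returns}, for $n\geq1$ a point $z\in s^nQ$ lies in $O_\delta$ exactly when the number of $k\geq0$ with $\delta_k>\Re z$ is odd.

Let $U$ be a square centred at $c_0=\frac32(1+i)$, of diameter less than $1/8$, and so small that:
\begin{itemize}
\item $\omega U$ is disjoint from $B(c_0,2\operatorname{diam}U)$;
\item $\omega U\subset cU_1$ for every $c\in U$;
\item some baseline gate $\tau$ translates $s^nU$ by $s^n/4$ for all $n\geq0$.
\end{itemize}
For $c\in U$ let $\rho$ be a planar circuit for multiplication by $\omega$ on $X$, followed by $G_c$. On $s^nU$ it is the rotation $z\mapsto s^nc+\omega(z-s^nc)$. The images of $s^nU$ under $\rho$, under $\tau$ and under multiplication by $\omega$ all lie in $s^nQ$. Define the decidable sets
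$$J=(sU)^*\cap\bigl(O_\delta\,\triangle\,\tau^{-1}(O_\delta)\bigr),\qquad E=\bigcap_{l=0}^{l_0}\rho^{-l}(J),$$
and the map
\begin{equation}\label{defq}
q(z)=\begin{cases}
\omega z,& z\in E,\\
G_c(z),& z\in\omega E,\\
p(z),& z\in X\setminus(E\cup\omega E).
\end{cases}
\end{equation}
Both $E$ and $\rho(E)$ are disjoint from $\omega E$, so $q$ is a parent map. Let $S=\sigma_N\circ\dots\circ\sigma_1$ be its circuit. The proof of Lemma \ref{boolean} writes each $\sigma_j$ as a word in copies of $G_c^{\pm1}$, copies of $H_\delta$, and finitely many other gates, which we call \emph{fixed}. The words, the fixed gates, the stack $Y$ and the extension of $q$ to $Y\setminus X$ can all be taken independent of $c$ and $\delta$. We count the translations defining this extension among the branches of $p$.

Call $\delta$ \emph{adapted} if there are integers $1\leq n_1<n_2<\cdots$ and radii $r_k>0$ such that, with $c_k=s^{n_k}c$,
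\begin{equation}\label{adapted}
\delta_k=\Re c_k+r_k,\qquad B(c_k,Kr_k)\subset s^{n_k}U,\qquad k\geq1.
\end{equation}
A point $z\in s^nU$, $n\geq1$, lies in $J$ when the interval $(\Re z,\Re z+s^n/4)$ contains an odd number of the $\delta_k$. For adapted $\delta$ it follows that $J=\bigcup_k\{z\in s^{n_k}U:\Re z<\delta_k\}$, and hence that
$$E=\bigcup_{k\geq1}E_k,\qquad E_k=c_k+r_k\Pi.$$
We call $E_k\cup\omega E_k$ the $k$-th \emph{loop}. On $E_k$ the map $q^2$ is the irrational rotation $\rho_k(z)=c_k+\omega(z-c_k)$. The disc $D_k=B(c_k,r_k)\subset E_k$ is invariant under $\rho_k$, whereas every point outside $\overline{D_k}$ leaves $E_k$ under both forward and backward iteration of $\rho_k$. The only periodic points of $q$ are the points $c_k$ and $\omega c_k$.

\subsection{Choice of the centre}
The fixed gates and the branches of $p$ are made of countably many isometries $z\mapsto e^{il\theta}z+a$ with $l\in\Z$. Let $M$ be the countable $\Lambda$-module generated by the numbers $a$ that occur. It does not depend on $c$. Set
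$$Z=\{\kappa c+a:\kappa\in\Lambda\setminus\mathfrak m,\ a\in M\}\times\N.$$
The gate $G_c$ translates by elements of $\Z[s](1-\omega)c\subset\mathfrak mc$, and $H_\delta$ only changes sheets. So $Z$ is invariant under all the gates, under the branches of $p$ and their inverses, and under rotation by powers of $\omega$ about $0$ or about any $s^nc$. It contains every $s^nc$. The ideal $\mathfrak m$ serves only to keep $\kappa$ different from $0$.

\begin{lemma}\label{generic}
For almost every $c\in U$, all $y\in Z$ have the following properties.

i) The point $y$ is regular for the fixed gates and for the copies of $G_c^{\pm1}$. It is not on the boundary of the domain or the image of a branch of $p$, nor on a line containing a side of $V$.

ii) $\eta(y)\notin\{0,2\}+\Z[s]\Re c$.

iii) $|y-s^nc|\neq\lambda\Re c$ for all $n\geq0$ and all non-zero $\lambda\in\Z[s]$.
\end{lemma}

\begin{proof}
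There are countably many conditions, so it suffices to check each for almost every $c$. Write $y=\kappa c+a$ with $\kappa\neq0$. For almost every $c$ this point avoids a given null set, which proves i) apart from the assertion about $G_c^{\pm1}$. That assertion says that $\kappa+a/c$ is regular for $G_1^{\pm1}$. It holds for almost every $c$ if $a\neq0$, and by \eqref{G1regular} if $a=0$.

For ii), the linear form $c\mapsto\Re((\beta\kappa-\lambda)c)$ is non-zero for every $\lambda\in\Z[s]$, by the choice of $\beta$. For iii), the expression $|(\kappa-s^n)c+a|^2-\lambda^2(\Re c)^2$ is a polynomial in the real coordinates of $c$ whose quadratic part is non-zero.
\end{proof}

Fix such a $c$. Apply Lemma \ref{assembly} to $S$ and $Z$ to obtain a PWI $T=T_\delta$ with angles $0,\pm\theta$. The workspaces do not depend on $\delta$, so neither do the square and the lines $L$.

\subsection{Choice of the sequence}
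Let $B_1,B_2,\dots$ be a basis of non-empty open sets of $X$.

\begin{lemma}\label{sequence}
There are an adapted sequence $\delta$ and finite sets $C_k\subset Z\cap Y$ such that for all $k\geq1$:

i) for $0<t\leq Kr_k$, every descendant of a point of $B(c_k,t)\cup B(\omega c_k,t)$ lies within distance $t$ of $C_k$;

ii) for $y\in C_k$, the disc $B(y,r_k)$ lies in $Y\setminus L$ and consists of regular points for $S$ and for each $\sigma_j$;

iii) $\pi K^2r_k^2N_k\,\#C_k<2^{-k}\epsilon$, where $N_k\geq1$ bounds the return time of $T$ to $Y$ on these discs;

iv) $B_k$ contains a non-empty open set of descendants of points of $D_1\cup\dots\cup D_k$.
\end{lemma}

\begin{proof}
Once $b_1,\dots,b_k$ are given, the pair $(\delta_k,\delta_{k+1})$ determines $\delta_0,\dots,\delta_{k-1}$ through \eqref{recursion}. We choose inductively $n_k$, an even integer $b_k$, and a compact rectangle $\mathcal R_k=I_k\times[0,e_k]$ of values of this pair. Here $I_k$ is a non-degenerate interval, $0<e_k\leq\frac12\min I_k$, and \eqref{adapted} holds for all $\delta_k\in I_k$ when $k\geq1$. The map $(x,x')\mapsto(b_kx-x',x)$ will send $\mathcal R_k$ into $\mathcal R_{k-1}$. By compactness there is then a sequence $\delta$ with $(\delta_k,\delta_{k+1})\in\mathcal R_k$ for all $k$, and it is admissible and adapted. At stage $k$ we secure i)--iv) for every adapted continuation of the choices made so far.

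Start with $n_0=0$ and $\mathcal R_0=[\frac54,\frac74]\times[0,\frac12]$, and suppose that stage $k-1$ is complete.

\smallskip
\emph{Step 1: choice of $n_k$ and $b_k$.}
Take $x$ in the interior of $I_{k-1}$. The pair $(x,0)$ determines radii $r_1,\dots,r_{k-1}$. Let $q_-$ be the map \eqref{defq} with only the corresponding $k-1$ loops. Almost every orbit of $q_-$ either enters some $D_j$ with $j<k$, or reaches $s^nQ$ for some $n>n_{k-1}$. So $B_k$ contains a disc which an iterate of $q_-$ maps isometrically, keeping a positive distance from all discontinuities, onto a disc $B'$ with closure in such a $D_j$ or in such an $s^nQ$. This remains true for all $(\delta_{k-1},\delta_k)$ in a neighbourhood $\mathcal N$ of $(x,0)$ in $\mathcal R_{k-1}$. In the second case Lemma \ref{exact} i) shows that, for all large $n_k$, an iterate of $p$ maps a square in $B'$ onto $s^{n_k}Q$.

Put $d=s^{n_k}\Re c$. For large $n_k>n_{k-1}$ there is an even $b_k$ such that $(b_kd,d)$ lies in the interior of $\mathcal N$. Fix such $n_k$ and $b_k$. If $\mathcal R_k$ is close enough to $(d,0)$, it is mapped into $\mathcal N$ and iv) holds.

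For $j\leq k$ we have
\begin{equation}\label{linear}
\delta_j=\mu_j\delta_k-\mu_j'\delta_{k+1}
\end{equation}
with integers $\mu_j,\mu_j'$. Here $\mu_k=1$ and $\mu'_k=0$, while $\mu_j\geq2$ for $j<k$ by the shape of the rectangles. At $(d,0)$ the radius $r_j$, $j<k$, takes the value $r_j^*=\mu_jd-\Re c_j$, which is a positive element of $\Z[s]\Re c$.

\smallskip
\emph{Step 2: the set $C_k$.}
We build $C_k$ level by level, going downwards, so that i) holds for all small $t$ and all $(\delta_k,\delta_{k+1})$ near $(d,0)$. At level $n_k$ the two points $c_k$ and $\omega c_k$ suffice. Given the finite set for level $n+1$, take all its preimages under $p$. They lie in $Z$. By Lemma \ref{generic} i), for small $t$ every descendant $y'$ in level $n$ with $q(y')$ in level $n+1$ is within $t$ of one of these preimages $y$. If level $n$ contains no loop, there are no other descendants in it.

Suppose that $n=n_j$ with $j<k$. Then $y'\notin E_j\cup\omega E_j$. The remaining descendants of $y'$ in this level are the points $\rho_j^{-l}(y')$ and $\omega\rho_j^{-l}(y')$ for $1\leq l<l'$, where $l'\geq1$ is the first index with $\rho_j^{-l'}(y')\notin E_j$. By Lemma \ref{generic} iii) we have $|y-c_j|\neq r_j^*$.

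If $|y-c_j|<r_j^*$, then all points near $y$ belong to $E_j$ for all parameters near $(d,0)$, so no $y'$ occurs near $y$. Otherwise there is $l''\geq1$ with $\Re\rho_j^{-l''}(y)>\Re c_j+r_j^*$. This inequality persists for nearby points and parameters, so $l'\leq l''$. We then add the points $\rho_j^{-l}(y)$ and $\omega\rho_j^{-l}(y)$ for $1\leq l<l''$, all of which lie in $Z$.

After reaching level $0$, add the preimages in $Y\setminus X$ of all the points chosen. Discard any point outside $Y$, which is harmless because $Z$ misses $\partial Y$. The resulting finite set $C_k$ does not depend on the parameters near $(d,0)$.

\smallskip
\emph{Step 3: choice of $\mathcal R_k$.}
Let $C_k^+\subset Z$ be the set of all points reached from $C_k$ along initial segments of the words for $S$ and the $\sigma_j$, where each copy of $H_\delta$ is allowed either to change the sheet or not. This set is finite and independent of $\delta$. Write $r=\delta_k-d>0$. By Lemma \ref{generic} i), for small $r$ the discs $B(y,r)$ with $y\in C_k^+$ are regular for the fixed gates and for $G_c^{\pm1}$, and those with $y\in C_k$ lie in $Y\setminus L$. For ii) it remains to show that they are regular for $H_\delta$. This is clear for small $r$ if $y$ does not lie over $V$.

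Let $y$ lie over $V$. For parameters near $(d,0)$ the disc $B(y,r)$ lies over $V\cap\{\Re z>\delta_{k+1}\}$. By Lemma \ref{returns} ii), its non-regular points lie on the lines
$$\Re z=\delta_j\quad(1\leq j\leq k),\qquad \eta(z)\in\{0,2\}-m\delta_1+\delta_0\Z\quad(0\leq m\leq m_{k+1}).$$
The integer $m_{k+1}$ is already determined by $b_1,\dots,b_k$. So only finitely many of these lines come near $y$, and they move continuously with the parameters. At $(d,0)$ the lines of the second kind satisfy $\eta\in\{0,2\}+d\Z$, and they miss $y$ by Lemma \ref{generic} ii). Thus for parameters near $(d,0)$ the only line that could meet $B(y,r)$ is $\Re z=\delta_j$ with $\Re y=\mu_jd$. In that case \eqref{linear} gives
$$\delta_j-\Re y=\mu_jr-\mu_j'\delta_{k+1}.$$
This equals $r$ if $j=k$, and it exceeds $r$ if $j<k$ and $\delta_{k+1}/r$ is small. So the line misses the open disc.

On these discs the return times of all the gates are bounded independently of $r$ and $\delta_{k+1}$; for $H_\delta$ this follows from Lemma \ref{returns} i). So $N_k$ can be fixed before $r$ is chosen. Now take $I_k=[d+\bar r/2,d+\bar r]$ with $\bar r$ small, and then take $e_k$ small in comparison with $\bar r$. Then \eqref{adapted} and i)--iv) hold.
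\end{proof}

\subsection{The islands}
Fix $\delta$ as in Lemma \ref{sequence}. We show that $T$, rescaled to the unit square, satisfies Theorem \ref{fat}.

Let $\mathcal D_k\subset Y$ be the set of descendants of points of $D_k$. Since $q^2(D_k)=D_k$, it is a union of components of the graph of $q$, and the sets $\mathcal D_k$ are pairwise disjoint.

We claim that every product of the maps $\sigma_j$ takes $D_k$ isometrically onto a disc $B(y,r_k)$ with $y\in C_k$. Suppose that this holds for one product. By Lemma \ref{sequence} ii), any further $\sigma_j$ is an isometry on the image disc. For each $t<r_k$ the descendants of $B(c_k,t)$ also form a union of components, so the new product takes $B(c_k,t)$ into this set. Letting $t\to0$ in Lemma \ref{sequence} i), we see that the new centre lies in $C_k$. This proves the claim.

Each $\sigma_j$ has finite order. Consequently $\mathcal D_k$ is, up to a null set, a finite union of discs of radius $r_k$, and $S$ permutes these discs. By Lemma \ref{sequence} ii) and Lemma \ref{assembly} iii), their orbits under $T$ never meet the boundary of an atom. Let $\mathcal F$ be the family of all the discs in these orbits, for all $k$. It has three properties.

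First, every disc of $\mathcal F$ is periodic and disjoint from $\mathcal E(T)$. Its return map is a rotation about its centre, and this rotation is irrational by Lemma \ref{tree} i).

Second, the total area of $\mathcal F$ is less than $\epsilon$, by Lemma \ref{sequence} iii).

Third, the union of $\mathcal F$ is dense. It is dense in $X$ by Lemma \ref{sequence} iv), and hence in $Y$, because $q$ maps $Y\setminus X$ into $X$ by finitely many translations. Almost every point of the square is the image of a point of $Y$ under an iterate of $T$ which is an isometry near that point. So the union is dense in the square.

Now let $B$ be an island. It meets, and therefore contains, some $D\in\mathcal F$. All points of $B$ have the itinerary of $D$, so an iterate of $T$ acts on them as an irrational rotation about the centre of $D$. This centre is then the only periodic point in $B$, and every disc of $\mathcal F$ that meets $B$ is concentric with $D$. Overlapping discs of $\mathcal F$ come from the same $\mathcal D_k$ and have the same radius. Hence $D$ is the only disc of $\mathcal F$ that meets $B$. By density $B\subset\overline D$, and so $B=D$.

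The islands are therefore exactly the discs of $\mathcal F$. Since the square has area greater than $1$ before rescaling, this proves i), ii) and iii) of Theorem \ref{fat}.

\subsection{Ergodicity}
Up to a null set, $\mathcal E(T)\cap Y$ equals $Y_\infty=Y\setminus\bigcup_k\mathcal D_k$. Almost every $y\in Y_\infty$ lies in a component of the graph of $q$ that avoids all the closed discs $\overline{D_k}$. In such a component no forward or backward orbit of $q$ stays in one loop forever. In particular, by K\"onig's lemma, each of its points has finitely many descendants.

Let $\phi$ be a bounded $\widetilde T$-invariant function on $\mathcal E(T)\times\T$. Lemma \ref{tree} ii) gives
\begin{equation}\label{qinvariant}
\phi(q(y),q'(y)\zeta)=\phi(y,\zeta)\quad\text{almost everywhere on } Y_\infty\times\T.
\end{equation}
Let $X'$ be the set of $z\in X$ whose forward orbit under $p$ meets no loop. Then $X'\subset Y_\infty$, $p(X')\subset X'$, and $q=p$ on $X'$. By Lemma \ref{sequence} i) and iii), the descendants of the $k$-th loop under $q$ have area less than $2^{-k}\epsilon$. This has two consequences.

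The first is that $X'$ has positive area, since every point of $X\setminus X'$ is a descendant of a loop. The set of points whose $p$-orbit eventually enters $X'$ is equal to its preimage under $p$, so it has full area in $X$ by Lemma \ref{exact} ii). By \eqref{qinvariant}, the limit
$$\psi(z,\zeta)=\lim_{n\to\infty}\phi\bigl(p^n(z),(p^n)'(z)\zeta\bigr)$$
exists almost everywhere on $X\times\T$ and equals $\phi$ on $X'\times\T$. It satisfies the hypothesis of Lemma \ref{exact} ii), so it is constant.

The second, by the Borel--Cantelli lemma, is that almost every $q$-orbit in $Y_\infty$ meets only finitely many loops. It leaves each of them, so it eventually enters $X'$. By \eqref{qinvariant}, $\phi$ is constant on $Y_\infty\times\T$.

Almost every orbit of $T$ meets $Y$, so $\phi$ is constant on $\mathcal E(T)\times\T$. Thus $\widetilde T$ is ergodic on this set, and its factor $T$ is ergodic on $\mathcal E(T)$. This proves iv) and completes the proof of Theorem \ref{fat}. \qed

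\begin{thebibliography}{99}

\bibitem{AKT} R. Adler, B. Kitchens and C. Tresser, \emph{Dynamics of non-ergodic piecewise affine maps of the torus}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).

\bibitem{As} P. Ashwin, \emph{Elliptic behaviour in the sawtooth standard map}, Phys. Lett. A 232 (1997).

\bibitem{AFu} P. Ashwin and X.-C. Fu, \emph{On the geometry of orientation-preserving planar piecewise isometries}, J. Nonlinear Sci. 12 (2002).

\bibitem{AGPR} P. Ashwin, A. Goetz, P. Peres and A. Rodrigues, \emph{Embeddings of interval exchange transformations into planar piecewise isometries}, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1805.00245.

\bibitem{Ba} D. A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. 38 (1989).

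\bibitem{Be} C. H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. 17 (1973).

\bibitem{Ch} N. Chernov, \emph{Decay of correlations and dispersing billiards}, J. Statist. Phys. 94 (1999).

\bibitem{CGQ} Y. Cheung, A. Goetz and A. Quas, \emph{Piecewise isometries, uniform distribution and $3\log2-\pi^2/8$}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem{CAR} N. Cockram, P. Ashwin and A. Rodrigues, \emph{Renormalization of translated cone exchange transformations}, arXiv:2312.17405.

\bibitem{De} J. D\'enes, \emph{The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs}, Publ. Math. Inst. Hungar. Acad. Sci. 4 (1959).

\bibitem{Go} A. Goetz, \emph{Dynamics of piecewise isometries}, Illinois J. Math. 44 (2000).

\bibitem{GP} A. Goetz and G. Poggiaspalla, \emph{Rotations by $\pi/7$}, Nonlinearity 17 (2004).

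\bibitem{Ho} W. P. Hooper, \emph{Renormalization of polygon exchange maps arising from corner percolation}, Invent. Math. 191 (2013); arXiv:1105.6137.

\bibitem{LKV} J. H. Lowenstein, K. L. Kouptsov and F. Vivaldi, \emph{Recursive tiling and geometry of piecewise rotations by $\pi/7$}, Nonlinearity 17 (2004).

\bibitem{LV} J. H. Lowenstein and F. Vivaldi, \emph{Approach to a rational rotation number in a piecewise isometric system}, Nonlinearity 23 (2010); arXiv:0909.3458.

\bibitem{PR} P. Peres and A. Rodrigues, \emph{On the dynamics of translated cone exchange transformations}, arXiv:1809.05496.

\bibitem{Ra} C. Radin, \emph{The pinwheel tilings of the plane}, Ann. of Math. 139 (1994).

\bibitem{Sl} N. B. Slater, \emph{Gaps and steps for the sequence $n\theta \bmod 1$}, Proc. Cambridge Philos. Soc. 63 (1967).

\bibitem{Ve} A. M. Vershik, \emph{A theorem on the Markov periodic approximation in ergodic theory}, J. Soviet Math. 28 (1985).

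\end{thebibliography}

\end{document}
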